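\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
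\newcommand{\fso}{\mathfrak{so}}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\uu}{\mathsf u}
\newcommand{\ev}{\mathrm{ev}}

\title[Subalgebras containing regular nilpotent elements]
{Subalgebras containing regular nilpotent elements in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple algebraic group in very good characteristic $p>5$. We classify the maximal subalgebras of $\Lie(G)$ that contain a regular nilpotent element. This is the Lie algebra counterpart of the theorem of Saxl and Seitz on overgroups of regular unipotent elements. In the classical types there are five infinite families that do not come from subgroups of $G$. The main step is an extension of Suprunenko's theorem on representations with a large Jordan block to restricted Lie algebras.
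\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A regular nilpotent element of a complex simple Lie algebra lies in very few semisimple subalgebras; the list goes back to Dynkin \cite{dynkin}. For algebraic groups in positive characteristic, Suprunenko \cite{suprunenko} and Saxl--Seitz \cite{SS} found the maximal positive-dimensional subgroups containing a regular unipotent element. Testerman--Zalesski \cite{TZ} and Malle--Testerman \cite{MT} proved that reductive overgroups with non-toral identity component lie in no proper parabolic subgroup. Bate, Martin and R\"ohrle \cite{BMR} gave a uniform proof of this, and showed that a connected reductive subgroup $H$ is also irreducible when $\Lie(H)$ contains a regular nilpotent element.

In characteristic $p$, many subalgebras of $\Lie(G)$ are not of the form $\Lie(H)$, and these results do not apply to them. Herpel and Stewart \cite{HS} found Witt subalgebras containing a regular nilpotent element when $p$ is the Coxeter number plus one. Premet and Stewart \cite{PSt} classified the maximal subalgebras of the exceptional Lie algebras in good characteristic, and left the classical types as an open problem. Thomas \cite{thomas} determined the nilpotent orbits that meet the Lie algebras of reductive maximal connected subgroups of exceptional groups.

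Our main theorem treats arbitrary subalgebras, in all types. Throughout, $k$ is an algebraically closed field of characteristic $p>5$. We put $\OO_m=k[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$ and $W_m=\Der\OO_m$. The hyperplane $\OO_m^0$, the Zassenhaus algebra $Z_m$, the special algebra $CS_m$ and the embeddings in Table~\ref{table} are defined in Section~\ref{sec:examples}. The classical algebras are $\fsl_n$ ($n\ge2$), $\fsp_n$ ($n\geq4$) and $\fso_n$ ($n\geq7$).

\begin{thm}\label{thm:main}
Let $G$ be a simple algebraic group over $k$ with Lie algebra $\g$ and Coxeter number $h$. If $G$ has type $A_{n-1}$, assume that $p\nmid n$. The maximal subalgebras of $\g$ that contain a regular nilpotent element are precisely the maximal parabolic subalgebras and, up to automorphisms of $\g$, the subalgebras $\h$ in Table~\ref{table}.
\end{thm}

\begin{table}[ht]
\caption{Non-parabolic maximal subalgebras containing a regular nilpotent element}\label{table}
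\begin{tabular}{rlll}
\hline
 & $\g$ & $\h$ & Conditions\\
\hline
1 & $\fsl_n$ & $\fsp_n$ ($n$ even), $\fso_n$ ($n$ odd) & $n\ge3$\\
2 & $\fso_n$ & $\fso_{n-1}$ & $n$ even\\
3 & $\fso_7$ & $G_2$ & \\
4 & $E_6$ & $F_4$ & \\
5 & $\fsp_n$, $\fso_n$ ($n\ge9$ odd), & principal $\fsl_2$ & $p>h+1$\\
  & $G_2,F_4,E_7,E_8$ & & \\
\hline
6 & $\fsl_n$ & $W_m$ on $\OO_m/k$ & $n=p^m-1$, $m\ge2$\\
7 & $\fsp_n$ & $Z_m$ on $\OO_m/k$ & $n=p^m-1$, $m\ge1$\\
8 & $\fso_n$ & $CS_m$ on $\OO_m^0/k$ & $n=p^m-2$, $m\ge2$\\
9 & $\fsp_n$ & $(\fsp_d\otimes\OO_m)\rtimes W_m$ & $n=dp^m$, $m\ge1$, $d$ even\\
10 & $\fso_n$ & $(\fso_d\otimes\OO_m)\rtimes W_m$ & $n=dp^m\ne7$, $m\ge1$, $d$ odd\\
11 & $G_2,F_4,E_7,E_8$ & $W_1$ & $p=h+1$\\
12 & $E_7$ & $(\fsl_2\otimes\OO_1)\rtimes W_1$ & $p=7$\\
\hline
\end{tabular}
\end{table}

\begin{rems}
(i). Rows 1--5 are Lie algebras of subgroups in the Saxl--Seitz list. Rows 6--12 are not Lie algebras of algebraic subgroups. Rows 6--10 occur in unbounded rank for every $p$.

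(ii). For exceptional $G$ the theorem is a short deduction from \cite{PSt}. The substance of this paper is the classical case.

(iii). We do not treat $p\le5$, or $\fsl_n$ with $p\mid n$; see Remark~\ref{rem:limits}.
\end{rems}

The classical case rests on the following theorem, in which there is no condition on $n$ modulo $p$.

\begin{thm}\label{thm:linear}
Let $V$ be a vector space of dimension $n\ge2$, and let $L\subseteq\fgl(V)$ be an irreducible restricted subalgebra containing no nonzero scalar. Suppose $L$ contains a nilpotent element that has a single Jordan block, or that has a block of size $n-1\geq4$. Then one of the following holds.
\begin{itemize}
\item[(i)] $V=U\otimes\OO_m$ with $m\ge1$, and $L\subseteq(\fgl(U)\otimes\OO_m)\rtimes W_m$.
\item[(ii)] $L$ has a classical simple ideal that is normalized by a simple irreducible subgroup $H$ of $\GL(V)$, and $L\subseteq\Lie(k^\times H)$.
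\item[(iii)] $L$ embeds in some $W_m$ so that, up to a twist by a character, $V$ is $\OO_m/k$ or its dual.
\item[(iv)] $L$ embeds in some $CS_m$, $m\geq2$, so that, up to a twist by a character, $V$ is $\OO_m^0/k$.
\end{itemize}
\end{thm}

The proof uses the classification of the simple Lie algebras \cite{PS}. The difficulty is that an ideal of Cartan type may be neither restricted nor graded, and such algebras come in continuous families. We treat them all at once. Since the top graded component of the algebra acts faithfully, each nontrivial simple module has dimension at least $\frac47p^m$, where $m$ is the codimension of the standard restricted subalgebra. A large Jordan block forces the dimension to be at most $p^m+1$. There is then no room for two independent pieces of size $\frac47p^m$, and this determines the module.

The use of coinduced modules and differential forms here is classical. For the graded algebras, the simple graded modules were described by Shen \cite{shen}, Nakano \cite{nakano}, Holmes \cite{holmes} and Hu \cite{hu}; we do not need those results. Small modules are studied in Section~\ref{sec:small}. Theorem~\ref{thm:linear} is proved in Section~\ref{sec:jordan} and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

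\section{Preliminaries}\label{sec:prelims}

All Lie algebras and modules are finite-dimensional, apart from enveloping algebras and modules induced from them.

\subsection{Truncated polynomial algebras}\label{sec:examples}
Let $\m$ be the maximal ideal of $\OO_m$, and write $f(0)$ for the class of $f$ modulo $\m$. Let $\int f$ be the coefficient of $(x_1\cdots x_m)^{p-1}$ in $f$, and put $\OO_m^0=\ker\int$. For $D=\sum f_i\partial_i\in W_m$ put $\dv D=\sum\partial_if_i$. The operators $D+\frac12\dv D$ define the \emph{half-density} action of $W_m$ on $\OO_m$, which preserves the symmetric form $\int fg$. Under this action
\[CS_m=\{D\in W_m\mid \dv D\in k\}\]
stabilizes $k$ and $k^\perp=\OO_m^0$. This gives row 8.

Let $U$ be a $d$-dimensional symplectic or orthogonal space, and let $\g(U)$ be $\fsp(U)$ or $\fso(U)$ accordingly. Then $(\g(U)\otimes\OO_m)\rtimes W_m$ acts on $U\otimes\OO_m$, with $W_m$ acting as on half-densities. It is the normalizer of $\OO_m$ in the Lie algebra of the product form. This gives rows 9 and 10.

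We may identify $\OO_m$ with the divided power algebra with basis $t^{(i)}$, $0\le i<p^m$, by $x_{i+1}\mapsto t^{(p^i)}$. The derivation $\partial\colon t^{(i)}\mapsto t^{(i-1)}$ has a single Jordan block. Its image is $\OO^0_m$, so $\dv\partial=0$. The algebra
\[Z_m=\OO_m\partial\oplus k\partial^p\oplus\dots\oplus k\partial^{p^{m-1}}\]
is the derivation algebra of its simple ideal $W(1;m)=\OO_m\partial$. It preserves the symplectic form $\int f\,\partial g$ on $\OO_m/k$. This gives row 7.

\subsection{Bundles}\label{sec:bundles}
If a set of derivations of $\OO_m$ stabilizes no proper nonzero ideal, then every $\OO_m$-module with a compatible action of those derivations is free, because its Fitting ideals are stable.

Let $L$ be a restricted Lie algebra and $L_0$ a restricted subalgebra of codimension $m$. The restricted module $\OO$ coinduced from the trivial $L_0$-module is an algebra isomorphic to $\OO_m$. The algebra $L$ acts on it by derivations, \emph{transitively}: that is, $L/L_0\cong W_m/\m W_m$. A \emph{bundle} is a restricted $L$-module $\FF$ with a compatible $\OO$-module structure, and its \emph{fibre} is the $L_0$-module $\FF/\m\FF$. Bundles are free over $\OO$ and are coinduced from their fibres. So passing to the fibre is an equivalence onto the restricted $L_0$-modules, compatible with tensor products, and
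\[\Hom_L(V,\FF)=\Hom_{L_0}(V,\FF/\m\FF)\]
for every restricted $L$-module $V$. In particular, $\m\FF$ contains no nonzero $L$-submodule. The $k$-linear dual of a line bundle is a line bundle. See \cite[Part I]{jantzen} for induction in the language of group schemes.

\begin{lem}\label{lem:volume}
Let $L\subseteq W_m$ be transitive. Suppose $0\ne\varphi\in\OO_m^*$ spans an $L$-submodule and $\varphi(1)=0$. Then, in suitable coordinates, $\ker\varphi=\OO_m^0$ and $L\subseteq CS_m$.
\end{lem}

\begin{proof}
Write $\varphi(f)=\int fw$ and $\omega=w\,dx_1\cdots dx_m$. The ideal $(w)$ is $L$-stable, so we may assume that $w(0)=1$. As $\varphi(1)=0$, the form $\omega$ is exact. Suppose the lowest term of $w-1$ has degree $a<m(p-1)$. Then it equals $\sum\partial_if_i$ with each $f_i$ homogeneous of degree $a+1$, and passing to the coordinates $x_i+f_i$ increases $a$. We may therefore assume that $w-1$ is a multiple of the top monomial, and then $w=1$ by exactness.
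\end{proof}

\subsection{Lie algebras of Cartan type}\label{sec:cartan}
A simple Lie algebra $J$ over $k$ is classical or of Cartan type \cite[Thm.~7]{PS}. In the second case it has a filtration $(J_{(i)})$ such that
\[\Gamma:=X(l;\underline m)^{(2)}\subseteq\gr J\subseteq X(l;\underline m),\qquad X\in\{W,S,H,K\},\]
where $\underline m=(m_1,\dots,m_l)$. Put $m=\sum m_i$ and $N=p^m$. We use the following facts about the simple graded algebra $\Gamma$; see \cite[\S4.2, \S6.1, Thm.~7.1.2]{strade}.
\begin{itemize}
\item[(C1)] We have $\Gamma_i=\gr_iJ$ for $i\le0$. In the four cases, $\Gamma_0$ is $\fgl_l$, $\fsl_l$, $\fsp_l$ or $\mathfrak{csp}_{l-1}$, and $\Gamma_{-1}$ is a natural module. Put $\s=[\Gamma_0,\Gamma_0]$. If $X\ne K$ then $\Gamma_{<0}=\Gamma_{-1}$. If $X=K$ then $l=2r+1$ and $\Gamma_{<0}$ is a Heisenberg algebra with centre $\Gamma_{-2}$.
\item[(C2)] The negative part of $\Der\Gamma$ is the $p$-envelope of $\Gamma_{<0}$ and has dimension $m$. Its restricted enveloping algebra is $\uu=U(\Gamma_{<0})/(\xi_1^{p^{m_1}},\dots,\xi_l^{p^{m_l}})$ for a homogeneous basis $\xi_i$ of $\Gamma_{<0}$. This is a graded local Frobenius algebra of dimension $N$. Write $\uu_i$ for its component of degree $-i$, and $\uu_\sigma$ for its socle.
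\item[(C3)] The top component $\Gamma_{\rm top}$ has degree at least $\sigma-3$. If $X=K$ and $l=3$, it is one-dimensional of degree $\sigma-2$.
\item[(C4)] If $l=1$ then $J\cong W(1;m)$ as a filtered algebra.
\end{itemize}

Let $L$ be a restricted Lie algebra with $J\subseteq L\subseteq\Der J$, and let $J_p$ be the $p$-envelope of $J$ in $L$. Filter $L$ by
\[L_{(i)}=\{D\in L\mid DJ_{(a)}\subseteq J_{(a+i)}\text{ for all }a\},\]
and put $L_0=L_{(0)}$. The ideal $\Gamma$ is the second derived algebra of $\gr J$ and has zero centralizer in it, so $\gr L$ embeds in $\Der\Gamma$. By (C2), $L_0$ has codimension $m$ and $L=J_p+L_0$. Thus $L$ acts on $\OO\cong\OO_m$, and $J_p$ is already transitive. The action is faithful, since every nonzero ideal contains $J$.

The ideal $L_{(1)}$ of $L_0$ is nil, and $L_0/L_{(1)}\subseteq\fgl(\Gamma_{-1})$ is spanned by $\s$ and diagonal matrices. So a simple restricted $L_0$-module is killed by $L_{(1)}$ and is simple over $\s$. If $l=1$, it is one-dimensional.

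\subsection{Algebraic subgroups}\label{sec:subgroups}

\begin{lem}\label{lem:group}
Let $M$ be a closed connected subgroup of a connected reductive group $G$. If $\Lie(M)$ contains a regular nilpotent element $e$ of $\Lie(G)$, then $M$ contains a regular unipotent element of $G$.
\end{lem}

\begin{proof}
We have $e\in\Lie(U')$ for a connected unipotent subgroup $U'$ of $M$. Let $U\supseteq U'$ be a maximal connected unipotent subgroup of $G$. For each simple root, the corresponding coordinate $U\to\mathbb G_a$ has nonzero differential on $e$, so it is nontrivial on $U'$. As $U'$ is irreducible, some element of $U'$ has all these coordinates nonzero. That element is regular.
\end{proof}

If $M$ is also reductive, the proof of \cite[Thm.~3.2]{BMR} shows that $\Lie(M)$ lies in no proper parabolic subalgebra.

Let $G$ be simple. By \cite{SS} and \cite[Thm.~1.4]{TZ}, a maximal connected subgroup containing a regular unipotent element is parabolic or is one of the subgroups in rows 1--5 of Table~\ref{table}, with the condition in row 5 replaced by $p>h$. Their Lie algebras contain regular nilpotent elements. The \emph{principal} $\fsl_2$ is the Lie algebra of the subgroup of type $A_1$ here. When $p>h$, two $\fsl_2$-triples with the same nilpotent element are conjugate \cite[Thm.~1.1]{ST}.

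\section{Small modules for Lie algebras of Cartan type}\label{sec:small}

In this section $J\subseteq L\subseteq \Der J$ are as in Section~\ref{sec:cartan}.

Let $V$ be a simple restricted $L$-module with $JV\ne0$, and let $\pi\colon V\to V^0$ be a simple $L_0$-quotient. Define $V_{(i)}$ to be the set of $v\in V$ such that $\pi(D_1\cdots D_sv)=0$ whenever $D_a\in L_{(i_a)}$ and $\sum i_a>-i$. Then $L_{(a)}V_{(i)}\subseteq V_{(i+a)}$. Since $\pi(L_{(1)}V)=0$, the PBW theorem gives $V_{(0)}=V$ and $V_{(1)}=\ker\pi$. Since $V$ is simple, $\bigcap V_{(i)}=0$.

So $M=\gr V$ is a graded restricted $\gr L$-module with $M_0=V^0$. By the PBW theorem again, each nonzero $w\in M_i$ satisfies $\uu_iw\ne0$. Sending $w$ to the map $a\mapsto(aw)_0$ therefore gives an embedding
\[M\hookrightarrow\Hom_k(\uu,M_0)\cong\uu\otimes M_0\]
of left $\uu$-modules. It is $\s$-equivariant and sends $M_i$ into $\uu_{\sigma-i}\otimes M_0$.

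Call a $\uu$-submodule of $\uu\otimes M_0$, or of $\uu$, \emph{large} if it contains a nonzero element with all components in $\uu_i$ for some $i\le3$. A large submodule has dimension at least
\[(1-3/p)N\ \ge\ \tfrac47N.\]
Indeed, we may project to $\uu$ and pass to the associated graded algebra for the PBW filtration. There we obtain an ideal of $k[\xi_1,\dots,\xi_l]/(\xi_i^{p^{m_i}})$ with a leading monomial of degree at most $3$.

\begin{lem}\label{lem:fibre}
With the notation above, the following hold.
\begin{itemize}
\item[(i)] $\dim V\ge\frac47N$.
\item[(ii)] Suppose $\dim V\le N+1$ and $\dim V^0>1$. Then $V^0\cong\Gamma_{-1}^*$ as $\s$-modules, and as $\Gamma_0$-modules if $X\ne K$.
\end{itemize}
\end{lem}

\begin{proof}
(i). If $\Gamma M=0$ then $M=M_0$, so $J_{(1)}V=0$, which is impossible. As $\Gamma$ is simple, it follows that $\Gamma_{\rm top}M\ne0$. By (C3), $M$ is large.

(ii). Here $l\ge2$, so $N\ge49$. For $c\in\Gamma_a$ with $a\ge\sigma-3$, put $\Gamma_0(c)=(\ad\uu_a)c\subseteq\Gamma_0$. Since $\Gamma$ is simple, the spaces $\Gamma_0(c)$ with $c\in\Gamma_{\rm top}$ span $\Gamma_0$. We claim that
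\begin{equation}\label{eq:key}
\Gamma_0(c)v=0\quad\text{or}\quad\Gamma_0(c)v=M_0\qquad\text{for all }v\in M_0 .
\end{equation}
For $b\in\uu_a$ we have $bcv=((\ad b)c)v$. So if $\Gamma_0(c)v\ne0$, then $\uu cv$ is a large submodule of $\uu\otimes\Gamma_0(c)v$. Suppose that $0\ne\varphi\in M_0^*$ vanishes on $\Gamma_0(c)v$. Then $1\otimes\varphi\colon M\to\uu$ has large kernel. Its image is also large, since $\Gamma_0M_0=M_0$ implies that $\varphi(\Gamma_0(c')v')\neq0$ for some $c'\in\Gamma_{\rm top}$ and $v'\in M_0$. Hence $\dim M\ge\frac87N>N+1$, a contradiction. This proves \eqref{eq:key}.

The simple restricted $\s$-module $M_0$ lifts to the simply connected group. Let $v$ be a highest weight vector, of weight $\lambda$. By \eqref{eq:key}, $M_0=\Gamma_0v$, so the lowest weight is $\lambda-\alpha$ for a positive root $\alpha$. Hence $\langle\lambda,2\rho^\vee\rangle$ is at most the height of the highest root. For $\s=\fsl_s$ or $\fsp_s$ that height is $s-1$, while the $i$th fundamental weight gives the value $i(s-i)$. So $M_0$ is $\Gamma_{-1}$ or $\Gamma_{-1}^*$ as an $\s$-module. These two are isomorphic unless $X\in\{W,S\}$ and $l\ge3$.

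In that case let $f$ be the top divided power monomial, and take $c=\partial_2(f)\partial_1-\partial_1(f)\partial_2$, which has degree $\sigma-2$. Then $\Gamma_0(c)\subseteq\s$, and $[\Gamma_0(c),\partial_3]$ is a nonzero subspace of $k\partial_1+k\partial_2$. So \eqref{eq:key} rules out $\Gamma_{-1}$.

Finally, let $X=W$. Then $M_0$ is $\Gamma_{-1}^*=\bigoplus kx_i$ twisted by $\mu\cdot\mathrm{tr}$ for some $\mu\in k$. For $c=f\partial_1$ we have $\Gamma_0(c)=\sum kx_i\partial_1$, so $\Gamma_0(c)x_2=k\mu x_2$. By \eqref{eq:key}, $\mu=0$.
\end{proof}

\begin{lem}\label{lem:codim}
The $J$-invariant functionals on a line bundle $\LL$ form a space of dimension at most one. A submodule $V$ of $\LL$ with $JV\ne0$ has codimension at most one.
\end{lem}

\begin{proof}
Since $J_p$ is transitive, the $J$-invariants of the line bundle $\LL^*$ inject into its fibre. By Lemma~\ref{lem:fibre}(i), $\dim\LL/V\le\frac37N$, so $J$ kills every composition factor of $\LL/V$. As $J$ is perfect, it kills $\LL/V$.
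\end{proof}

\begin{prop}\label{prop:small}
Suppose $X\ne K$. Let $V$ be a restricted $L$-module of dimension at most $N+1$ that is simple and nontrivial over $J$. Then, up to a twist by a character of $L$, the module $V$ is a line bundle, or $\OO/k$, or $(\OO/k)^*$, or $(\ker\varphi)/k$ for a submodule $\ker\varphi\supseteq k$ of codimension one in $\OO$.
\end{prop}

\begin{proof}
Suppose first that $V$ has a one-dimensional $L_0$-quotient. Then $V$ embeds in a line bundle $\LL$, with codimension at most one. If $V\ne\LL$, then $V^\perp$ is a one-dimensional submodule of $\LL^*$, and it generates $\LL^*$ over $\OO$. So $\LL^*$ is a twist of $\OO$, and $V^*$ is a twist of $\OO/k$.

Now suppose there is no such quotient, so that $l\geq2$. Put $T=J/J_{(0)}=\Gamma_{-1}$. By Lemma~\ref{lem:fibre}(ii), every simple $L_0$-quotient of $V$ is isomorphic to $T^*$ over $J_{(0)}$. We claim that
\begin{equation}\label{eq:hom}
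\Hom_{J_{(0)}}(V,Q)=0\qquad\text{for }Q=k\text{ and }Q=\Lambda^2T^* .
\end{equation}
Otherwise, as $J_{(0)}$ is an ideal of $L_0$, evaluation is a nonzero $L_0$-map $V\to\Hom_{J_{(0)}}(V,Q)^*\otimes Q$. Then $T^*$ is an $\s$-composition factor of $Q$, which is false.

Choose a nonzero $L_0$-map $\pi\colon V\to T^*\otimes\lambda$, where $\lambda$ is a character vanishing on $J_{(0)}$. For $x\in J$ and $v\in V$ put $\beta(x,v)=\pi(v)(x+J_{(0)})$. The expression
\[\beta(x,yv)-\beta(y,xv)-\beta([x,y],v)\]
is $J_{(0)}$-invariant and alternating in $x,y$, and it vanishes for $x\in J_{(0)}$. So it defines a $J_{(0)}$-map $V\to\Lambda^2T^*$, which is zero by \eqref{eq:hom}. Hence
\[x(a,v)=(\beta(x,v),xv)\]
makes $\widehat V=k\oplus V$ into a $J$-module. A splitting of this extension would give $\psi\in V^*$ with $\beta(x,v)=\psi(xv)$. Then $\psi$ would be $J_{(0)}$-invariant and nonzero, contrary to \eqref{eq:hom}. So $\widehat V$ is uniserial.

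Let $\widehat L$ be the restricted Lie algebra of endomorphisms of $\widehat V$ that preserve $k$, normalize $J$ and induce elements of $L$ on $V$. An element of the kernel of $\widehat L\to L$ is a $J$-map $\widehat V\to k$, so it is zero. The image contains $J_p$. It also contains $L_0$, because $D\in L_0$ lifts to $(a,v)\mapsto(\lambda(D)a,Dv)$. Thus $\widehat L\cong L$, and $\widehat V$ is a restricted $L$-module.

Twist $\widehat V$ so that $L$ acts trivially on $k$. Then $(a,v)\mapsto a$ is $L_0$-invariant, so it gives an $L$-map $\widehat V\to\OO$. This map sends $k$ onto the constants, and hence is injective. Its image has codimension at most one by Lemma~\ref{lem:codim}.
\end{proof}

The next lemma will be applied to self-dual modules.

\begin{lem}\label{lem:functional}
Suppose $X\neq K$. Let $\LL$ be a line bundle, and suppose $\varphi\in\LL^*$ spans an $L_0$-submodule and $\varphi(\m\LL)\ne0$. Then $\LL$ is not simple over $J$. If $l\ge2$, it has a nonzero $J$-invariant functional.
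\end{lem}

\begin{proof}
Let $\ev\in\LL^*$ have kernel $\m\LL$. Then $\LL^*$ is induced from $k\,\ev$. It is filtered, and $\gr\LL^*=\uu\cdot\ev$, which we identify with $\uu$. The leading term of $\varphi$ lies in some $\uu_i$ with $i>0$. If $l=1$, then $L$ and $\LL^*$ are graded by (C4), and this leading term generates a proper submodule.

Let $l\ge2$. The leading terms of a simple $J_{(0)}$-submodule of $\LL^*$ form an isomorphic $\Gamma_0$-submodule $Q$ of some $\uu_i$, killed by $\Gamma_{>0}$. So $\uu Q$ is a $\Gamma$-module. If $\Gamma$ acts trivially on it, then $Q=\uu_\sigma$. Otherwise $\Gamma_{\rm top}$ acts nontrivially and $i\le3$. For $1\le i\le3$, the $\s$-module $\uu_i=\mathrm{Sym}^iT$ is simple of dimension at least $l$, with equality only for $i=1$. Here $T=J/J_{(0)}$ as before.

Applying this to $k\varphi$, we find that its leading term spans $\uu_\sigma$ and that $J_{(0)}\varphi=0$. So $x\mapsto x\varphi$ is a $J_{(0)}$-map $T\to\LL^*$. If it is zero, we are done. If not, its leading terms fill $\uu_1\cdot\ev$, so $T\otimes k\,\ev\cong T$ and $J_{(0)}\ev=0$. By Schur's lemma there is $\gamma\in k$ such that $x\mapsto x(\varphi-\gamma\,\ev)$ maps $T$ into $k\,\ev$. This $J_{(0)}$-map is zero, so $\varphi-\gamma\,\ev$ is $J$-invariant.
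\end{proof}

\section{Large Jordan blocks}\label{sec:jordan}

For $x\in W_m$, let $j(x)$ be the largest $j$ such that $x,x^p,\dots,x^{p^{j-1}}$ are linearly independent modulo $\m W_m$.

Let $L$ be as in Section~\ref{sec:cartan}. A nilpotent element $e\in L$ satisfies $e^N=0$ on $\OO$, hence on every restricted module. So if $e$ has a Jordan block of size at least $\dim V-1$ on $V$, then $\dim V\le N+1$. We first show that this does not happen for the contact algebras.

\begin{prop}\label{prop:contact}
Suppose $X=K$. Let $V$ be a simple restricted $L$-module of dimension $n$ with $JV\ne0$. Then no nilpotent element of $L$ has a Jordan block of size at least $n-1$ on $V$.
\end{prop}

\begin{proof}
Suppose otherwise, so that $\frac47N\le n\le N+1$. Let $j\geq1$ be the maximum of $j(x)$ over $x\in L$, and put $q=p^j$. The two conditions that $j(x)=j$, and that the minimal polynomial of $x$ on $V$ has degree at least $n-1$, are open. So we may fix $x\in L$ satisfying both.

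The span of $x,\dots,x^{p^{j-1}}$ is abelian. Its intersection with $L_{(-1)}$ embeds in $\Gamma_{-1}=L_{(-1)}/L_0$ as an isotropic subspace of dimension at least $2r-(m-j)$. Hence $j\le m-r$.

For $y\in L$ put $\delta(y)=y\wedge y^p\wedge\dots\wedge y^q\in\Lambda^{j+1}_\OO W_m$. By the choice of $j$, all these elements lie in $\m\Lambda_\OO^{j+1}W_m$. Their span is $L$-stable, since for $z\in L$ the element $z\cdot\delta(y)$ is the coefficient of $\epsilon$ in $\delta(y+\epsilon[z,y])$. So $\delta=0$. It follows that
\[x^q=\sum_{i<j}c_ix^{p^i}\]
in $W_m$, for unique $c_i\in\OO$. Commuting with $x$ shows that $x(c_i)=0$. Put
\[P(s)=s^{q-1}-\sum_{i<j}c_i(0)s^{p^i-1},\qquad Z=\sum_{i<j}(c_i-c_i(0))x^{p^i-1}.\]
The operator $Z$ acts on every bundle, commutes with $x$, and satisfies $Z^p=0$. On $\OO$ we have $xP(x)=xZ$. So the element $(xP(x))^p$ of $L$ is zero, and $n-1\le pq\le p^{m-r+1}$. This forces $r=1$.

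Now $L_0/L_{(1)}=\fgl_2$. By Lemma~\ref{lem:fibre}(ii), $V^0$ is $\Gamma_{-2}^{\otimes a}$ or $\Gamma_{-1}\otimes\Gamma_{-2}^{\otimes a}$ for some $a\geq0$. The module $V$ embeds in the bundle $\FF$ with fibre $V^0$. The operator
\[A=x^q-\sum_{i<j} c_ix^{p^i}=x(P(x)-Z)\]
is $\OO$-linear on every bundle, and acts on tensor products by the Leibniz rule. On the bundle $W_m$ it is $D\mapsto-\sum D(c_i)x^{p^i}$, which has square zero. The bundles with fibres $\Gamma_{-1}$ and $\Gamma_{-2}$ are subquotients of $W_m$, and on the second $A$ is multiplication by a function. Hence $A^3=0$ on $\FF$, and so
\[x^3P(x)^p=x^3(P(x)-Z)^p=0\]
on $\FF$. Therefore $n-1\le3+p(q-1)\le N-4$.

We obtain a contradiction by showing that $n\ge N-2$. If $\dim V^0=1$, this follows from Lemma~\ref{lem:codim}. So let $\dim V^0=2$, and take $M\subseteq\uu\otimes M_0$ as in Section~\ref{sec:small}. Let $\xi,\eta$ be a basis of $\Gamma_{-1}$, and put $\zeta=[\xi,\eta]$. Identify $\uu\otimes M_0$ with $\uu^2$ so that $\theta=(\xi,\eta)$ is $\s$-invariant.

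By (C3), a generator of $\Gamma_{\rm top}$ gives a nonzero $\s$-map $M_0\to M\cap(\uu_2\otimes M_0)$. Since $\uu_2\cong\mathrm{Sym}^2\Gamma_{-1}\oplus k$, the space $\Hom_\s(M_0,\uu_2\otimes M_0)$ has dimension two. So $M$ contains
\[w_1=\alpha\,\xi\theta+\beta\,(0,\zeta),\qquad w_2=\alpha\,\eta\theta-\beta\,(\zeta,0)\]
for some $(\alpha,\beta)\ne(0,0)$.

The module $M$ cannot contain both $(\zeta^2,0)$ and $(0,\zeta^2)$, since $2(1-2/p)N>N+1$. So we may take $\alpha=1$. Then $\eta w_1-\xi w_2=(\beta-1)\zeta\theta$. If $\beta\neq1$, it follows that $M$ contains
\[\zeta w_1-\xi\zeta\theta=(0,\beta\zeta^2)\quad\text{and}\quad\zeta w_2-\eta\zeta\theta=(-\beta\zeta^2,0).\]
Hence $\beta\in\{0,1\}$.

If $\beta=0$, then $M\supseteq(\uu\xi+\uu\eta)\theta$. This has dimension $N-2$, because $\uu\xi+\uu\eta$ is the augmentation ideal and the annihilator of $\theta$ is the socle.

Let $\beta=1$. The algebra $\mathsf U=U(\Gamma_{<0})$ is generated by $\xi$ and $\eta$, with defining relations
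\[[\xi,\zeta]=\xi^2\cdot\eta-(\xi\eta+\zeta)\cdot\xi=0,\qquad[\eta,\zeta]=(\eta\xi-\zeta)\cdot\eta-\eta^2\cdot\xi=0 .\]
So $w_1$ and $w_2$ generate the kernel of the map $\mathsf U^2\to\mathsf U$ given by $(f,g)\mapsto f\eta-g\xi$. The kernel of the corresponding map $\uu^2\to\uu$ has dimension $N+1$, and its quotient by $\uu w_1+\uu w_2$ is $\mathrm{Tor}_1^{\mathsf U}(\uu,k)$. By (C2) and the Koszul resolution, this has dimension $3$. So again $n\ge N-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $e$ be the given nilpotent element. Let $J$ be a minimal ideal of $L$, and let $\mathcal A$ be the unital associative algebra generated by $J$.

The module $V$ is a quotient of a module induced from a simple $J$-module, so its $J$-composition factors are all isomorphic. Hence every proper ideal of $\mathcal A$ is nilpotent. If such an ideal is $L$-stable, it kills the simple module $V$ and so is zero. By Block's theorem on differentiably simple algebras \cite{block}, $\mathcal A\cong\mathrm{Mat}_d(k)\otimes\OO_m$ for some $d\ge1$ and $m\ge0$.

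If $m\ge1$, then $L$ normalizes the centre $\OO_m$ of $\mathcal A$ and stabilizes no proper nonzero ideal of it. So $V$ is free over $\OO_m$, and (i) holds.

Let $m=0$. Then $d>1$, since $J$ is not scalar, and $V=V'\otimes V''$ with $\mathcal A=\End(V')$. As derivations of $\mathcal A$ are inner, $e=e'\otimes1+1\otimes e''$ with $e'$ and $e''$ nilpotent. The Jordan blocks of $e$ thus have size at most $\dim V'+\dim V''-1$. Our hypothesis forces $\dim V''=1$, so $J$ is irreducible.

If $a$ lies in an abelian ideal of $J$, then $a^p$ centralizes $J$. So $a^p$ is a scalar in $L$, and hence is zero. By Engel's theorem $J$ has no nonzero abelian ideal, so by Block's theorem it is simple. Its centralizer in $L$ is zero, whence $L\subseteq\Der J$.

Suppose $J$ is classical. For $x\in J$, the element $x^p-x^{[p]}$ is a scalar in $L$, so $V$ is a restricted $J$-module. It therefore lifts to the simply connected group, whose image we call $H$. If $J\not\cong\mathfrak{psl}_{sp}$ for every $s$, then $\Der J=J$ and $L=J$. If $J\cong\mathfrak{psl}_{sp}$, the representation extends to $\GL_{sp}$, and $\fgl_{sp}$ induces all derivations of $J$. In both cases $L\subseteq\Lie(k^\times H)$, and (ii) holds.

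Suppose $J$ is of Cartan type. Then $n\le N+1$, and $X\ne K$ by Proposition~\ref{prop:contact}. So Proposition~\ref{prop:small} applies. A line bundle gives (i), and $\OO/k$ and its dual give (iii). The last case gives (iv) by Lemma~\ref{lem:volume}; here $m\geq2$ because $CS_1$ is solvable.
\end{proof}

We now refine two cases of the theorem in the presence of an invariant form.

\begin{lem}\label{lem:forms}
In Theorem~\ref{thm:linear}, suppose that $L$ preserves a nondegenerate symmetric or alternating form on $V$.
\begin{itemize}
\item[(a)] If the proof above ends in case {\rm(i)}, then $\OO_m$ consists of self-adjoint operators.
\item[(b)] If it ends in case {\rm(iii)}, then $V\cong\OO_m/k$. Moreover, either $L=Z_m$ and the form is alternating, or the form is symmetric and $L$ kills a functional $\varphi$ on $\OO_m$ such that $\varphi(1)\ne0$ and the pairing $\varphi(fg)$ is nondegenerate.
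\end{itemize}
\end{lem}

\begin{proof}
(a). Suppose $\OO_m$ is the centre of $\mathcal A$. Taking adjoints gives an automorphism $f\mapsto f^*$ of $\OO_m$ that commutes with $L$. Hence $(a(f^*-f))(0)=0$ for all $a\in U(L)$. The elements of $\OO_m$ with this property form a proper $L$-stable ideal, so $f^*=f$.

Otherwise $V$ is a line bundle that is simple over $J$. By Lemma~\ref{lem:functional}, the $L$-map $V\to V^*$ given by the form factors through the fibre of $V$ when we project to the fibre of $V^*$. So it is $\OO_m$-linear.

(b). Both $L$ and $W_m$ act with trace zero, and $p\nmid n$, so the twisting character is trivial. Thus $V\cong\OO_m/k\cong V^*$. If $l=1$, then $L=Z_m$ by (C4), and the invariant form is unique up to a scalar.

Let $l\ge2$. Since $V^*$ embeds in the line bundle $\OO_m^*$, the module $\OO_m/k$ has a one-dimensional $L_0$-quotient. By Lemma~\ref{lem:functional}, $\OO_m$ has a nonzero $J$-invariant functional $\varphi$. As $V$ is simple over $J$, we have $\varphi(1)\ne0$. By Lemma~\ref{lem:codim} the line $k\varphi$ is $L$-stable, and evaluating at $1$ shows that $L$ kills $\varphi$. The radical of the symmetric form $\varphi(fg)$ is a proper $L$-stable ideal, so it is zero. Finally, $V\cong1^\perp$ is orthogonal.
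\end{proof}

To deal with the even orthogonal algebras, we need information about nilpotent derivations. Part (i) of the next lemma is in the spirit of Premet's analysis in \cite{premet91}.

\begin{lem}\label{lem:derivation}
Let $D\in W_m$ be nilpotent, and let $I$ be the largest proper $D$-stable ideal of $\OO_m$. Put $j=j(D)$, $q=p^j$, $R=D^q$ and $\nu=m-j$.
\begin{itemize}
\item[(i)] We have $R(\OO_m)\subseteq I$, and $I$ is generated by $\nu$ members of a coordinate system. Let $\FF$ be a free $\OO_m$-module, and let $e$ be a nilpotent operator on $\FF$ with $[e,f]=D(f)$ for all $f\in\OO_m$. Then the Jordan block sizes of $e$ on $\FF/I\FF$ are $q$ times those of $e^q$ on $\FF/\m\FF$.
\item[(ii)] Suppose $I\ne0$, and $D$ kills a functional $\varphi$ such that the pairing $\varphi(fg)$ is nondegenerate. Then $D^{p^m-3}=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i). The restricted subalgebra $\m W_m$ contains an element $R-\sum_{i<j}a_iD^{p^i}$ with $a_i\in k$. Suppose $i$ is least with $a_i\ne0$. As $D$ is nilpotent, $D^{p^i}$ is then a $p$-polynomial in this element, so it lies in $\m W_m$, which is false. Hence $R\in\m W_m$.

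Now $I=\{f\mid (D^af)(0)=0\text{ for all }a\}$, so $R(\OO_m)\subseteq I$. Choose $x_1,\dots,x_j\in\m$ dual at $0$ to $D,\dots,D^{p^{j-1}}$. The $q$ functionals $f\mapsto(D^af)(0)$ with $a<q$ pair triangularly with the monomials in these elements, so the monomials give a basis of $\OO_m/I$. We can therefore complete $x_1,\dots,x_j$ to a coordinate system by elements $y_1,\dots,y_\nu\in I$. These generate $I$, by dimension.

By the Leibniz rule, $v\mapsto(e^av+\m\FF)_{a<q}$ maps $\FF/I\FF$ onto $(\FF/\m\FF)^q$, and it is bijective by dimension. This identifies $\FF/I\FF$ with the $k[e]$-module coinduced from the $k[e^q]$-module $\FF/\m\FF$.

(ii). Suppose first that $\nu\ge2$. The operator $R$ is $\OO_m/I$-linear and nilpotent on $I/I^2$, and it commutes with $D$. So the kernels of its powers are free direct summands, by Section~\ref{sec:bundles}. We may thus choose generators $y_i$ of $I$ with $Ry_i\in(y_{i+1},\dots,y_\nu)+I^2$.

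Give $y_i$ the weight $\nu+i-1$, and let $I_w$ be the ideal generated by the monomials in the $y_i$ of weight at least $w$. Then $RI_w\subseteq I_{w+1}$. Hence $R^s=0$ for
\[s=\tfrac12(p-1)\nu(3\nu-1)+1\le p^\nu-3,\]
and $qs\le p^m-3$.

Now let $\nu=1$ and $I=(y)$. Write
\[R=\sum_{i<j}c_iD^{p^i}+c\,\partial_y\qquad\text{with }c_i,c\in I .\]
The functional $\varphi$ corresponds to a $D$-invariant volume form $\omega$. The function $\delta=\omega(D,D^p,\dots,R)$ is a unit multiple of $c$, and it is killed by $D$. From $R\delta=0$ we get $\delta\,\partial_y\delta=0$.

Suppose $\delta\in I^a\setminus I^{a+1}$ with $a\le2$. Its image generates a nonzero $D$-stable submodule of $I^a/I^{a+1}$, so $\delta$ is a unit multiple of $y^a$. Then $\delta\,\partial_y\delta\ne0$, a contradiction. Hence $c\in I^3$.

It follows that $RI^a\subseteq I^{a+1}$, and that
\[D^{2q-1}=\sum_{i<j}c_iD^{p^i-1}R+c\,\partial_yD^{q-1}\]
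maps $I^a$ into $I^{a+2}$. So $D^{p^m-3}=R^{p-6}(D^{2q-1})^3$ maps $\OO_m$ into $I^p=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Under our hypotheses $\g$ is simple and does not depend on the isogeny type of $G$. In the classical types, a regular nilpotent element has a single Jordan block on the natural module $V$, except in $\fso_n$ with $n$ even, where its blocks have sizes $n-1$ and $1$.

\begin{lem}\label{lem:exist}
The subalgebras in rows 6--10 are irreducible on $V$ and contain regular nilpotent elements.
\end{lem}

\begin{proof}
In rows 6--8 the derivation $\partial$ has a single Jordan block. In rows 9 and 10, take $\partial+e_U\otimes t^{(p^m-1)}$, where $e_U\in\g(U)$ has a single block on $U$.

In rows 6--8, and in row 10 with $d=1$, the algebra has a simple ideal $J$ of Cartan type with $N=p^m$. By Lemma~\ref{lem:fibre}(i), $V$ has exactly one nontrivial $J$-composition factor. Applying the elements of $J$ of degrees $-1$ and $0$ shows that neither $V$ nor $V^*$ has a nonzero $J$-fixed vector. So $V$ is simple.

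If $d>1$, then $\g(U)\otimes\OO_m$ generates $\End(U)\otimes\OO_m$. A submodule therefore has the form $U\otimes I$ for a $W_m$-stable ideal $I$, and so is $0$ or $V$.
\end{proof}

For exceptional $G$ we use \cite[Thms.~1.1, 1.2]{PSt} together with \cite{premet17}. For $p>5$, these say that a maximal subalgebra is the Lie algebra of a maximal connected subgroup or is as in row 11 or 12, and that rows 11 and 12 each give one class of maximal subalgebras. In row 11, $\partial$ is regular nilpotent \cite[Thm.~1.1]{HS}. In row 12, the nilpotent elements of $\fsl_2$-triples in $\fsl_2\otimes\OO_1$ lie in the orbit $A_2A_1^3$ \cite[Thm.~1.1(iii)]{PSt}.

\begin{lem}\label{lem:E7}
The subalgebra in row 12 contains a regular nilpotent element.
\end{lem}

\begin{proof}
Let $0\neq e_0\in\fsl_2$ be nilpotent, and put $e=\partial+e_0\otimes t^{(6)}$. Jacobson's formula gives $e^{[7]}=e_0\otimes1$. The grading associated to the orbit $A_2A_1^3$ has top degree $4<p$, so $(\ad e^{[7]})^4\ne0$. Thus $(\ad e)^{28}\ne0$.

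A non-regular nilpotent element $y$ lies in the closure of the subregular orbit. So it is conjugate into the nilradical of the minimal parabolic subalgebra attached to the branch node. The highest root has height $17$ and coefficient $4$ at that node, so the corresponding grading of $\g$ has degrees between $-13$ and $13$. Hence $(\ad y)^{27}=0$, and $e$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\h$ be a non-parabolic maximal subalgebra containing a regular nilpotent element $e$. We first show that $\h$ is in Table~\ref{table}. Note that $\h$ is restricted, since it contains the derived algebra of its $p$-envelope.

Suppose $\h=\Lie(M)$ for a maximal connected subgroup $M$. By Section~\ref{sec:subgroups}, $\h$ is in rows 1--5, or it is a principal $\fsl_2$ and $p=h+1$. In the latter case $\g$ contains a copy of $W_1$ in which $\partial$ is regular, by row 11 or by the constructions in rows 7 and 10. This copy contains an $\fsl_2$-triple through $\partial$, so it contains a conjugate of $\h$, contrary to maximality. This completes the argument when $G$ is exceptional.

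Let $G$ be classical. If $\h$ is reducible on $V$, then it stabilizes a proper nondegenerate subspace, since it is not parabolic. The Jordan form of $e$ then gives row 2. So assume that $\h$ is irreducible. As $\g$ contains no nonzero scalar, Theorem~\ref{thm:linear} applies, and we go through the cases in which its proof ends.

\emph{Case {\rm(i)}.} Here $p\mid n$, so $\g$ is symplectic or orthogonal. By Lemma~\ref{lem:forms}(a), the form on $V$ is the composite of $\int$ with a unimodular $\OO_m$-bilinear form. Such a form has a standard basis. So $V=U\otimes\OO_m$ carries the product form, and $\h=(\g(U)\otimes\OO_m)\rtimes W_m$.

Suppose that $U$ is orthogonal of even dimension. Apply Lemma~\ref{lem:derivation}(i) to $e$ and its image $D\in W_m$. The operator $e^q$ acts on $U=V/\m V$ as the sum of a skew operator and a scalar. Being nilpotent, it is skew, so it has at least two Jordan blocks. Hence $e$ has two blocks of size at least $q$ on $V/IV$. If $I=0$, then $q\geq p$ and this is absurd.

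If $I\ne0$, then $(IV)^\perp$ lies in $IV$ and is dual to $V/IV$. So neither $(IV)^\perp$ nor $V/IV$ is a cyclic $k[e]$-module. But $V$ has a cyclic submodule of codimension one, which either contains $IV$ or maps onto $V/IV$. This is a contradiction.

So $\h$ is in row 9 or 10, unless $n=p=7$ and $\h=W_1$. In that case consider the Witt subalgebra of $G_2\subseteq\fso_7$. It is irreducible on $V$, since it contains a principal $\fsl_2$. By Theorem~\ref{thm:linear} and what we have just shown, it is conjugate to $\h$. So $\h$ is not maximal.

\emph{Case {\rm(ii)}.} The group $H$ is perfect and normalizes an irreducible ideal $J$ of $\h$. Hence it preserves the form, if there is one, and $H\subseteq G$. Since $\g$ is simple, $H\ne G$. Since $\Lie(H)\cap k=0$, we have $\Lie(k^\times H)=\Lie(H)\oplus k$, and so $\h\subseteq\Lie(H)$. Thus $\h=\Lie(M)$ for a maximal connected subgroup $M$, a case already treated.

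\emph{Case {\rm(iii)}.} The twisting character is trivial, by taking traces. If $\g=\fsl(V)$, then $\h=W_m$, and $m\ge2$ because $W_1=Z_1$ preserves a symplectic form. This is row 6; the dual module differs by an automorphism of $\g$.

Otherwise Lemma~\ref{lem:forms}(b) applies. Its first alternative gives row 7. In the second, $\g$ is even orthogonal and $\OO_m\cong k\oplus V$, so $e$ has blocks of sizes $p^m-2,1,1$ on $\OO_m$. Then $I\ne0$ by Lemma~\ref{lem:derivation}(i), and Lemma~\ref{lem:derivation}(ii) gives a contradiction.

\emph{Case {\rm(iv)}.} The action of $\h$ on $V$ differs from the half-density action by a character. Both actions have trace zero and $p\nmid n$, so they agree. Hence $\h\subseteq CS_m\subsetneq\fso(V)$. The invariant form is unique up to a scalar, so we obtain row 8.

Conversely, each entry $\h$ of the table contains a regular nilpotent element, and rows 11 and 12 are maximal. The other entries lie in no proper parabolic subalgebra, by Section~\ref{sec:subgroups} and Lemma~\ref{lem:exist}. By the first part of the proof, each of them lies in a maximal subalgebra from the table. It remains to rule out proper inclusions between entries. For fixed $\g$ and $p$, different entries can occur only in rows 1 and 6, or within row 9 or row 10.

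For $m\ge2$ the algebra $W_m$ kills no nonzero functional on $\OO_m$. So by Lemma~\ref{lem:forms}(b) it is not contained in $\fsp_n$. It also has smaller dimension than $\fsp_n$.

Finally, suppose that $\h=(\g(U)\otimes\OO_m)\rtimes W_m$ lies in the algebra with parameters $(d',m')$. It suffices to show that $m=m'$. We have a homomorphism $\h\to\Der\OO_{m'}$.

If it is injective, then comparing tori gives $\lfloor d/2\rfloor+m\le m'$. As $d=d'p^{m'-m}$, this forces $m=m'$. If it is not injective, then $\OO_{m'}$ centralizes the unique minimal ideal of $\h$. For $d=1$ this contradicts irreducibility. For $d>1$ that ideal is $\g(U)\otimes\OO_m$, whose centralizer in $\End(V)$ is $\OO_m$. So $\OO_{m'}$ is a $W_m$-stable subalgebra of $\OO_m$. Since $\OO_m/k$ is simple, $m=m'$.
\end{proof}

\section{Further discussion}\label{sec:further}

We first record the dimensions in which the list of irreducible subalgebras from characteristic $0$ remains valid.

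\begin{cor}
Suppose $p\nmid n$, and $n$ is not of the form $p^m-1$ with $m\ge1$ or $p^m-2$ with $m\ge2$. Then an irreducible subalgebra of $\fsl_n$ that contains a regular nilpotent element is $\fsl_n$, $\fsp_n$, $\fso_n$, a principal $\fsl_2$, or $G_2$ with $n=7$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:linear} to the $p$-envelope $L$ of the subalgebra. Only (ii) can hold, and $L\subseteq\Lie(H)$ as in Section~\ref{sec:proof}. By Lemma~\ref{lem:group} and \cite[Thm.~1.4]{TZ}, $\Lie(H)$ is one of the simple algebras listed. As $H$ normalizes a nonzero ideal of $L$, we get $L=\Lie(H)$. The original subalgebra contains $[L,L]=L$.
\end{proof}

By Lemma~\ref{lem:exist}, the conclusion fails for each of the dimensions $p^m-1$ and $p^m-2$ that we have excluded.

\begin{ex}
The irreducibility theorem of \cite{BMR} does not extend to arbitrary semisimple subalgebras. For $m\ge2$, the semisimple algebra $CS_m$ acts faithfully by derivations on $\OO_m/k$, and $\partial$ acts with a single Jordan block. However, $CS_m$ stabilizes the hyperplane $\OO_m^0/k$. So it lies in a proper parabolic subalgebra of $\fsl_{p^m-1}$.
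\end{ex}

\begin{rem}\label{rem:limits}
When $p\mid n$, the maximal irreducible subalgebras of $\fsl_n$ contain the scalars, so Theorem~\ref{thm:linear} does not apply to them. One would have to consider central extensions and nonzero $p$-characters, as well as examples such as the span of $1,t,\partial,t^2,t\partial,\partial^2$ on $\OO_1$. For $p=5$ the Melikian algebras appear, and the estimate $2(1-3/p)>1$ used in Lemma~\ref{lem:fibre} fails. We leave these cases, and $p=2,3$, open.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BMR} M.~Bate, B.~Martin, G.~R\"ohrle, \emph{Overgroups of regular unipotent elements in reductive groups}, Forum Math. Sigma \textbf{10} (2022); arXiv:2107.01925.

\bibitem{block} R.\,E.~Block, \emph{Determination of the differentiably simple rings with a minimal ideal}, Ann. of Math. \textbf{90} (1969), 433--459.

\bibitem{dynkin} E.\,B.~Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik \textbf{30} (1952), 349--462.

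\bibitem{HS} S.~Herpel, D.\,I.~Stewart, \emph{Maximal subalgebras of Cartan type in the exceptional Lie algebras}, Selecta Math. \textbf{22} (2016), 765--799.

\bibitem{holmes} R.\,R.~Holmes, \emph{Simple restricted modules for the restricted contact Lie algebras}, Proc. Amer. Math. Soc. \textbf{116} (1992).

\bibitem{hu} N.~Hu, \emph{Irreducible constituents of graded modules for graded contact Lie algebras of Cartan type}, Comm. Algebra \textbf{22} (1994).

\bibitem{jantzen} J.\,C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{MT} G.~Malle, D.\,M.~Testerman, \emph{Overgroups of regular unipotent elements in simple algebraic groups}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 788--822.

\bibitem{nakano} D.\,K.~Nakano, \emph{Projective modules over Lie algebras of Cartan type}, Mem. Amer. Math. Soc. \textbf{98} (1992).

\bibitem{premet91} A.~Premet, \emph{The theorem on restriction of invariants, and nilpotent elements in $W_n$}, Math. USSR Sbornik \textbf{73} (1992), 135--159.

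\bibitem{premet17} A.~Premet, \emph{A modular analogue of Morozov's theorem on maximal subalgebras of simple Lie algebras}, Adv. Math. \textbf{311} (2017), 833--884.

\bibitem{PSt} A.~Premet, D.\,I.~Stewart, \emph{Classification of the maximal subalgebras of exceptional Lie algebras over fields of good characteristic}, J. Amer. Math. Soc. \textbf{32} (2019), 965--1008.

\bibitem{PS} A.~Premet, H.~Strade, \emph{Classification of finite dimensional simple Lie algebras in prime characteristics}, Contemp. Math. \textbf{413} (2006), 185--214.

\bibitem{SS} J.~Saxl, G.\,M.~Seitz, \emph{Subgroups of algebraic groups containing regular unipotent elements}, J. London Math. Soc. \textbf{55} (1997), 370--386.

\bibitem{shen} G.~Shen, \emph{Graded modules of graded Lie algebras of Cartan type III: irreducible modules}, Chinese Ann. Math. Ser. B \textbf{9} (1988).

\bibitem{ST} D.\,I.~Stewart, A.\,R.~Thomas, \emph{The Jacobson--Morozov theorem and complete reducibility of Lie subalgebras}, Proc. London Math. Soc. \textbf{116} (2018), 68--100.

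\bibitem{strade} H.~Strade, \emph{Simple Lie algebras over fields of positive characteristic I: Structure theory}, de Gruyter, 2004.

\bibitem{suprunenko} I.\,D.~Suprunenko, \emph{Irreducible representations of simple algebraic groups containing matrices with big Jordan blocks}, Proc. London Math. Soc. \textbf{71} (1995), 281--332.

\bibitem{TZ} D.~Testerman, A.~Zalesski, \emph{Irreducibility in algebraic groups and regular unipotent elements}, Proc. Amer. Math. Soc. \textbf{141} (2013), 13--28.

\bibitem{thomas} A.\,R.~Thomas, \emph{Nilpotent orbits in the Lie algebras of maximal subgroups of exceptional algebraic groups}, arXiv:2612.02156.

\end{thebibliography}

\end{document}
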